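# A short proof of the nonasymptotic Rayleigh–Schrödinger bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong (2017) proved that, under a subgaussian perturbation, the leading eigenvector of a Hermitian matrix has overlap $O(\sqrt{\log n}/(\lambda_1-\lambda_j))$ with the $j$th unperturbed eigenvector, even when the noise is much larger than the spectral gap. We give a one-page proof that uses only Cauchy interlacing, the Schur complement formula and a scalar tail bound. The proof works under a weaker hypothesis and gives explicit constants. It also shows that the logarithm can be removed for a fixed $j$, which answers a question of Zhong.

## 1. Introduction

Let $n\ge2$, and let $A=\sum_j\lambda_ju_ju_j^*$ be an $n\times n$ Hermitian matrix, where $\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ and $U=(u_1,\dots,u_n)$ is unitary. Put
$$
g_j=\lambda_1-\lambda_j,\qquad \delta=g_2,\qquad d=(1/g_j)_{j=2}^n,\qquad S=\sum_{j=2}^n\frac1{g_j}.
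$$

Let $E$ be a random Hermitian matrix and let $X=U^*EU$. As in [Z], we assume that the real and imaginary parts of the entries $X_{ij}$, $i\le j$, are jointly independent and centered, and that each has subgaussian norm at most 1. The norm is
$$
\|\xi\|_{\psi_2}=\sup_{q\ge1}q^{-1/2}(\mathbb E|\xi|^q)^{1/q}.
$$
Let $\tilde u_1$ be a unit eigenvector for the largest eigenvalue of $A+E$.

**Zhong's theorem** [Z, Theorem 2.1]. *There are absolute constants $c_0,C>0$ with the following property. Suppose that either*
$$
\sqrt{p\log n}\;n^{1/p}\,\|d\|_{p/(p-2)}\le c_0\quad\text{for some }p\in[2,\infty),\tag{Z1}
$$
*or*
$$
\log n\,\|d\|_1\le c_0.\tag{Z2}
$$
*Then, with probability $1-O(n^{-1})$, we have $|\langle\tilde u_1,u_j\rangle|\le C\sqrt{\log n}/g_j$ for all $j\ge2$.*

### Previous work

To my knowledge, the original proof is the only one in the literature. It occupies Sections 3–7 and most of the appendix of [Z], and has four parts:

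1. a bound on the $\ell^{p'}\to\ell^p$ norm of the noise, from the Fernique–Talagrand comparison theorem and Talagrand's concentration inequality;
2. an eigenvalue bound, from chaining and covering numbers of ellipsoids;
3. the construction of an eigenvector by two nested fixed-point iterations, each run alongside $n-1$ leave-one-out copies;
4. a separate argument that this eigenvector is the leading one.

Several other results refine the Davis–Kahan theorem [DK] in related settings. Vu [V] and O'Rourke, Vu and Wang [OVW] treat random perturbations of low-rank matrices. Tran and Vu [TV] bound the change of spectral projections in norm, for arbitrary rank. Jirak and Wahl [JW] prove deterministic expansions under a condition on a weighted sum of inverse gaps, analogous to (Z2).

Wahl [W] controls the perturbation series in Hilbert–Schmidt norm by a weighted norm of the noise. He notes that for GOE noise this norm has expectation $O(\sqrt{S/\delta})$, so the ratio $S/\delta$ used below already appears there. Benaych-Georges, Enriquez and Michaïl [BEM] find the asymptotics of overlaps averaged over spectral windows.

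### What is new

The main contribution is a proof that needs none of the four parts above. It gives the following stronger statement.

**Theorem 1.** *Suppose that*
$$
\delta\ge 64^2\,S\log n.\tag{1}
$$
*Then, with probability at least $1-8n^{-2}$, the largest eigenvalue of $A+E$ is simple and*
$$
|\langle\tilde u_1,u_j\rangle|\le\frac{64\sqrt{\log n}}{\lambda_1-\lambda_j}\qquad\text{for all }j\ge2.\tag{2}
$$
*Moreover, for each fixed $j\ge2$ and $t>0$,*
$$
\mathbb P\Big(|\langle\tilde u_1,u_j\rangle|>\frac{32\,t}{\lambda_1-\lambda_j}\Big)\le4e^{-t^2}+8n^{-2}.\tag{3}
$$

**Theorem 1 implies Zhong's theorem**, with $c_0=1/100$ and $C=64$. Under (Z1), put $q=p/(p-2)$. Then $1/\delta=\|d\|_\infty\le\|d\|_q$, and Hölder's inequality gives $S\le n^{2/p}\|d\|_q$. Hence
$$
\frac{S\log n}{\delta}\le n^{2/p}\|d\|_q^2\log n\le \frac{c_0^2}{p}.
$$
Under (Z2), the inequality $1/\delta\le S$ gives
$$
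\frac{S\log n}{\delta}\le S^2\log n\le\frac{c_0^2}{\log n}.
$$
Both bounds are at most $2c_0^2<64^{-2}$, so (1) holds in either case.

Inequality (3) answers the question, raised after Theorem 2.2 of [Z], of whether the factor $\sqrt{\log n}$ can be removed for a given $j$. Section 3 shows that (1) can allow a gap smaller by a power of $n$ than (Z1) and (Z2) allow, and that (1) is sharp up to a factor of order $\log n$.

**Sources of the ideas.** Expanding a column in the eigenbasis of the complementary minor and then applying interlacing is a standard device in random matrix theory; see Erdős, Schlein and Yau [ESY]. Zhong also deletes a row and column to gain independence, and the Hölder step above appears in his proof of [Z, Theorem 2.2]. The point $z$ in Step 1 below is the "soft spectral edge" of the barrier method [BSS, SV].

## 2. Proof of Theorem 1

### Two facts from linear algebra

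Let $M$ be a Hermitian matrix with eigenvalues $m_1\ge m_2\ge\cdots$, and fix an index $j$. Delete row and column $j$. Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of the resulting minor, with orthonormal eigenvectors $w_1,w_2,\dots$. Let $x=(M_{ij})_{i\ne j}$. We call the numbers
$$
a_k=w_k^*x
$$
the *couplings of $M$ at $j$*. In the orthonormal basis $e_j,w_1,w_2,\dots$, the matrix $M$ becomes
$$
\begin{pmatrix}M_{jj}&a^*\\ a&\operatorname{diag}(\theta_k)\end{pmatrix}.\tag{4}
$$

We use two textbook facts [HJ]. Cauchy's interlacing theorem says that $m_k\ge\theta_k\ge m_{k+1}$. The Schur complement formula, applied to (4), says that for $z>m_1$,
$$
\frac1{[(z-M)^{-1}]_{jj}}=z-M_{jj}-\sum_k\frac{|a_k|^2}{z-\theta_k}.\tag{5}
$$
Empty sums are zero.

### A deterministic lemma

**Lemma 2.** *Let $H$ be an $n\times n$ Hermitian matrix, and let $B=(H_{ij})_{i,j\ge2}$, indexed by $2,\dots,n$. Let $L>0$ satisfy $16L^2S\le\delta$. Suppose that*

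- *$|H_{jj}-\lambda_j|\le L$ for every $j$;*
- *for every $j\ge2$, all couplings of $H$ at $j$ and of $B$ at $j$ have modulus at most $L$.*

*Then the largest eigenvalue of $H$ is simple, and its unit eigenvector $v$ satisfies*
$$
|v_j|\le\frac{4|\alpha_j|}{g_j}\le\frac{4L}{g_j}\qquad(j\ge2),
$$
*where $\alpha_j$ is the first coupling of $H$ at $j$.*

*Proof.* We have $4L^2S\le\delta/4$. Since $S\ge1/\delta$, we also have $L\le\delta/4$. Let $\eta_1\ge\dots\ge\eta_n$ and $\beta_1\ge\dots\ge\beta_{n-1}$ be the eigenvalues of $H$ and $B$. The function
$$
f(t)=\operatorname{tr}(t-B)^{-1}=\sum_k\frac1{t-\beta_k}
$$
decreases continuously from $\infty$ to $0$ on $(\beta_1,\infty)$.

**Step 1: $\eta_1>\beta_1$ and $f(\eta_1)\le4S$.**

Choose $z>\beta_1$ with $f(z)=4S$. The diagonal entries of $(z-B)^{-1}$ then sum to $\sum_{j\ge2}4/g_j$, so $[(z-B)^{-1}]_{jj}\ge4/g_j$ for some $j\ge2$. Apply (5) to $B$ at this index. Interlacing gives $\theta_k\le\beta_k$, so
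$$
\frac{g_j}4\;\ge\; z-H_{jj}-\sum_k\frac{|a_k|^2}{z-\theta_k}\;\ge\; z-\lambda_j-L-L^2f(z)\;\ge\; z-\lambda_j-\frac\delta2 .
$$
Since $\lambda_j=\lambda_1-g_j$ and $g_j\ge\delta$, it follows that
$$
z\;\le\;\lambda_1-\frac\delta4\;\le\; H_{11}\;\le\;\eta_1.\tag{6}
$$
This proves both claims. It also shows that $\eta_1$ is simple, because $\eta_2\le\beta_1<\eta_1$.

**Step 2: the bound on $v_j$.**

Fix any $j\ge2$. Now let $\theta_k$ and $a_k$ be the minor eigenvalues and couplings of $H$ at $j$. For $k\ge2$, interlacing twice gives
$$
\theta_k\le\eta_k\le\beta_{k-1}<\eta_1.
$$
Therefore, by Step 1,
$$
\sum_{k\ge2}\frac{|a_k|^2}{\eta_1-\theta_k}\le L^2f(\eta_1)\le\frac\delta4.\tag{7}
$$

Write $v=(v_j,y_1,\dots,y_{n-1})$ in the basis of (4). The equation $Hv=\eta_1v$ reads
$$
(\eta_1-H_{jj})\,v_j=\sum_k\bar a_ky_k,\qquad(\eta_1-\theta_k)\,y_k=a_kv_j.
$$
Eliminating every $y_k$ except $y_1$ gives
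$$
\Big(\eta_1-H_{jj}-\sum_{k\ge2}\frac{|a_k|^2}{\eta_1-\theta_k}\Big)v_j=\bar a_1y_1.\tag{8}
$$
By (6) and (7), the factor in parentheses is at least
$$
\Big(\lambda_1-\frac\delta4\Big)-\Big(\lambda_j+\frac\delta4\Big)-\frac\delta4\;\ge\;\frac{g_j}4.
$$
Since $|y_1|\le1$, the right side of (8) has modulus at most $|a_1|=|\alpha_j|$. ∎

### The union bound

Let $x$ be a random vector whose real and imaginary coordinates are jointly independent and centered, each with $\psi_2$ norm at most 1. We need only the standard tail bound
$$
\mathbb P(|w^*x|>s)\le4e^{-s^2/64}\tag{9}
$$
for a fixed unit vector $w$ and $s>0$. It is proved with these constants in the appendix.

Take
$$
H=U^*(A+E)U=\operatorname{diag}(\lambda_j)+X,\qquad L=16\sqrt{\log n}.
$$
Then (1) is exactly the condition $16L^2S\le\delta$. The vector $v=U^*\tilde u_1$ is a leading eigenvector of $H$, and $|v_j|=|\langle\tilde u_1,u_j\rangle|$.

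Choose the eigenbasis of each minor as a measurable function of that minor alone, for instance by applying Gram–Schmidt to the columns of its spectral projections. Each coupling of $H$ or $B$ has the form $w^*x$. Here $w$ is determined by the minor, while $x$ consists of off-diagonal entries of $X$ from the deleted column and is independent of the minor. Conditioning on the minor shows that each coupling satisfies (9). So does each $H_{jj}-\lambda_j=X_{jj}$.

The hypotheses of Lemma 2 involve
$$
n+(n-1)^2+(n-1)(n-2)\le2n^2
$$
such random variables. The probability that any of them exceeds $L$ in modulus is at most
$$
2n^2\cdot4e^{-L^2/64}=8n^{-2}.
$$
Outside this event, Lemma 2 gives simplicity and (2). It also gives $|v_j|\le4|\alpha_j|/g_j$. Applying (9) to $\alpha_j$ with $s=8t$ then yields (3). ∎

## 3. Two remarks on the hypothesis

Neither remark is needed for the proof.

**Condition (1) can be much weaker than (Z1) and (Z2).** Let $n=r^2$ with $r\ge2$ an integer. Take $g_2=\dots=g_{r+1}=\delta$, and $g_j=r\delta$ for $j>r+1$. Then $S\le2r/\delta$, so (1) holds once $\delta$ exceeds a constant multiple of $n^{1/4}\sqrt{\log n}$.

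On the other hand, $\|d\|_1\ge\sqrt n/\delta$, and for every $p\in[2,\infty)$,
$$
n^{1/p}\|d\|_{p/(p-2)}\ge r^{2/p}\,r^{1-2/p}/\delta=\sqrt n/\delta.
$$
So both (Z1) and (Z2) require $\delta$ to be at least of order $\sqrt{n\log n}$.

**Condition (1) is sharp up to a factor of order $\log n$.** Take any spectrum with $S>\delta+1/\delta$, that is, with $\sum_{j\ge3}1/g_j>\delta$. As in [Z, Theorem 2.3], we put no noise in the first row. Let $X_{2j}=X_{j2}=\varepsilon_j$ be independent uniform signs for $j\ge3$, and let all other entries of $X$ vanish. This noise satisfies our assumptions.

For $H=\operatorname{diag}(\lambda_j)+X$ and $x=e_2+\sum_{j\ge3}\varepsilon_je_j/g_j$, we have
$$
x^*(H-\lambda_1)x=-\delta+\sum_{j\ge3}\frac1{g_j}>0.
$$
Thus $\eta_1>\lambda_1$. Since $He_1=\lambda_1e_1$, any leading unit eigenvector $v$ has $v_1=0$. The remaining eigenvector equations give $v_j=\varepsilon_jv_2/(\eta_1-\lambda_j)$ for $j\ge3$. Hence $v_2\neq0$ and
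$$
\eta_1-\lambda_2=\sum_{j\ge3}\frac1{\eta_1-\lambda_j}.
$$
Because $\eta_1-\lambda_j\ge\eta_1-\lambda_2$, it follows that $\sum_{j\ge3}(\eta_1-\lambda_j)^{-2}\le1$, and so $|v_2|^2\ge1/2$.

For every choice of signs, therefore, $\tilde u_1\perp u_1$ and $|\langle\tilde u_1,u_2\rangle|\ge1/\sqrt2$. A bound $C\sqrt{\log n}/\delta$ on this overlap fails whenever it is smaller than $1/\sqrt2$.

## Appendix: the scalar tail bound (9)

Let $\xi$ be real and centered with $\|\xi\|_{\psi_2}\le1$, and let $\xi'$ be an independent copy. The odd moments of $\xi-\xi'$ vanish, and $\mathbb E(\xi-\xi')^{2k}\le(8k)^k$ by Minkowski's inequality. Jensen's inequality and $(2k)!\ge k^k\,k!$ give
$$
\mathbb Ee^{t\xi}\le\mathbb Ee^{t(\xi-\xi')}\le1+\sum_{k\ge1}\frac{(8kt^2)^k}{(2k)!}\le e^{8t^2}.
$$
Let $Y$ be the real or imaginary part of $w^*x$. Then $Y$ is a linear combination of independent variables of this kind, with real coefficients whose squares sum to 1. Hence $\mathbb Ee^{tY}\le e^{8t^2}$ for all real $t$, and Markov's inequality gives $\mathbb P(|Y|>u)\le2e^{-u^2/32}$. Taking $u=s/\sqrt2$ for both parts proves (9).
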